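\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
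\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title{A thermoviscoelastic bulk solid in a heat conducting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional thermoviscoelastic body undergoing large deformations inside an incompressible Navier--Stokes--Fourier fluid. The body is a frame-indifferent Kelvin--Voigt material of second grade with inertia. Its heat capacity is constant, its thermal stress is linear in the temperature, and there is no higher-order viscosity. Heat crosses the moving interface with any conductance between insulation and perfect contact. For data of arbitrary size we construct weak solutions up to the first collision. They conserve the total energy, satisfy a local entropy inequality, have a strictly positive temperature and contain no defect measure. The main estimate uses an exponential of the entropy, corrected in a boundary layer when the thermal contact is perfect.
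\end{abstract}

\maketitle

\section{Introduction}

This article proves the existence of weak solutions for a deformable, heat conducting body of full dimension that moves through a heat conducting viscous fluid. Friction in both media produces heat, and heat passes through the moving interface. The temperature acts back on the motion through the viscosities and through the thermal expansion of the body. The solution exists until the body touches itself or the wall of the container. In the isothermal case such a theorem was proved in \cite{BKS}. With temperature, the theory of weak solutions has so far been confined to thin structures, or to solids without a surrounding fluid.

Let $\Omega,Q\subset\R^3$ be bounded Lipschitz domains, with $\partial Q$ connected. They are the container and the reference configuration of the body. For a fixed $p>3$ the admissible deformations are
\[
\cA=\{y\in W^{2,p}(Q;\R^3):\ y\text{ is injective on }\overline Q,\ \ y(\overline Q)\subset\Omega,\ \ \det\nabla y>0\text{ on }\overline Q\}.
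\]
Each $y\in\cA$ splits the container into the solid $\Omega^s_y=y(Q)$, the interface $\Gamma_y=y(\partial Q)$ and the fluid $\Omega^f_y=\Omega\setminus y(\overline Q)$. We write $n$ for the outer normal of the solid and $\jump f=f_s-f_f$ for the jump across $\Gamma_y$. Gradients of functions that may jump are taken separately in the two phases.

The unknowns are the deformation $y(t)\in\cA$, a velocity $v$ on $\Omega$ with $v\circ y=\partial_ty$, and a temperature $\theta$ on $\Omega$. We put $e(v)=\frac12(\nabla v+\nabla v^T)$ and $\dot f=\partial_tf+v\cdot\nabla f$. The free energy of the body per unit reference volume is
\[
W(\nabla y)+H(\nabla^2y)-\varrho_s\theta\,g(\nabla y)-\varrho_sc_s\theta(\log\theta-1),
\]
where $g$ describes thermal expansion. The stored energy is $E(y)=\int_QW(\nabla y)+H(\nabla^2y)$. To treat both phases at once we use the following fields on $\Omega$, where $F=\nabla y\circ y^{-1}$:
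\[
\begin{array}{c|cccccc}
&\varrho&c&\kappa&\bA&\sigma&\bG\\ \hline
\text{in }\Omega^s_y&\varrho_s/\det F&c_s&\kappa_s(\theta)&\bA_s(F,\theta)&g(F)&Dg(F)F^T\\
\text{in }\Omega^f_y&\varrho_f&c_f&\kappa_f(\theta)&2\mu(\theta)\,\mathrm{Id}&0&0
\end{array}
\]
The specific entropy, and the sum of the viscous and thermal stresses, are
\[
s=c\log\theta+\sigma,\qquad \bT=\bA e(v)-\varrho\,\theta\,\bG .
\]
With the pressure $\pi$, the model reads
\begin{align}
&\varrho_s\partial_t^2y=\dv\big(DW(\nabla y)-\dv DH(\nabla^2y)+(\bT\circ y)\cof\nabla y\big)&&\text{in }Q,\label{eq:solid}\\
&\varrho_f\dot v=\dv\bT-\nabla\pi,\qquad\dv v=0&&\text{in }\Omega^f_y,\label{eq:fluid}\\
&\varrho c\,\dot\theta-\dv(\kappa\nabla\theta)=\bT:e(v)&&\text{in }\Omega^s_y\cup\Omega^f_y,\label{eq:heat}\\
&\jump v=0,\qquad\kappa_s\partial_n\theta_s=\kappa_f\partial_n\theta_f=-\lambda\jump\theta&&\text{on }\Gamma_y,\label{eq:trans}\\
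&v=0,\qquad\text{no heat flux}&&\text{on }\partial\Omega.\label{eq:wall}
\end{align}
On the interface the tractions balance and the hyperstress satisfies its natural boundary condition. Both conditions are encoded in \eqref{eq:mom} below. The conductance $\lambda\in[0,\infty]$ is a constant. The value $\lambda=0$ describes an insulated body, and $0<\lambda<\infty$ is Kapitza's law. The value $\lambda=\infty$ stands for perfect contact, where $\theta$ and the heat flux are continuous. In that case all terms containing $\lambda$ are omitted.

The constants $\varrho_s,\varrho_f,c_s,c_f$ are positive. With some $c_0>0$, we assume the following.
\begin{itemize}
\item[(A1)] $W\in C^1(GL^+(3))$ and $W(F)\ge c_0(\det F)^{-q_0}$ for some $q_0\ge 3p/(p-3)$.
\item[(A2)] $H\in C^1(\R^{3\times3\times3})$ satisfies $H(G)\ge c_0|G|^p$, $|DH(G)|\le c_0^{-1}(1+|G|^{p-1})$ and
\[
(DH(G)-DH(G')):(G-G')\ge c_0|G-G'|^p.
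\]
\item[(A3)] $g\in C^1(GL^+(3))$ and $g(RF)=g(F)$ for all $R\in SO(3)$.
\item[(A4)] $\mu,\kappa_s,\kappa_f:[0,\infty)\to[c_0,c_0^{-1}]$ are continuous. The tensor $\bA_s(F,\theta)$ is a self-adjoint operator on symmetric matrices which depends continuously on $(F,\theta)\in GL^+(3)\times[0,\infty)$. It is bounded and positive definite, uniformly in $\theta$ and locally uniformly in $F$.
\end{itemize}
By (A3) the matrix $\bG$ is symmetric, and $\dot\sigma=\bG:e(v)$. A frame-indifferent example is
\[
W=|F^TF-I|^2+(\det F)^{-q_0},\qquad H=|G|^p/p,\qquad g=\log\det F,
\]
with the viscous Piola stress $F\,\partial_t(F^TF)$.

\subsection{Definition of a weak solution and main result}

Velocities of finite energy belong to
\[
L^2_y=\Big\{u\in L^2(\Omega;\R^3):\ \int_\Omega u\cdot\nabla\pi=0\ \text{ for all }\pi\in C^\infty(\R^3)\text{ vanishing near }y(\overline Q)\Big\}.
\]
Such fields are solenoidal in the fluid, tangential at the wall and unrestricted in the solid. The total energy is
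\[
\bE(y,v,\theta)=\int_\Omega\varrho\Big(\frac{|v|^2}2+c\,\theta\Big)+E(y).
\]
We abbreviate $L^q(0,T;X)$ by $L^qX$, and similarly for other spaces of time dependent functions. In a bracket $[\,\cdot\,]_0^t$ the value at time $0$ is computed from the initial data.

\begin{definition}\label{def:weak}
The triple $(y,v,\theta)$ is a weak solution of \eqref{eq:solid}--\eqref{eq:wall} on $[0,T]$ with data $(y_0,v_0,\theta_0)$ if (i) holds, and if (ii)--(iv) hold for all $t$ in a subset of $(0,T)$ of full measure.

(i) \emph{Regularity and kinematics.} For all $1\le r<2$ and $1\le q<5/3$,
\begin{gather*}
y\in L^\infty W^{2,p}(Q)\cap W^{1,\infty}L^2(Q),\qquad v\in L^\infty L^2(\Omega)\cap L^2W_0^{1,r}(\Omega),\\
\theta\in L^\infty L^1(\Omega)\cap L^q((0,T)\times\Omega),\qquad\nabla\log\theta,\ \theta^{-1/2}e(v)\in L^2((0,T)\times\Omega),
\end{gather*}
and $\operatorname{ess\,inf}\theta>0$. Moreover $y(t)\in\cA$ for all $t$, $y(0)=y_0$, $\partial_ty=v\circ y$, and $\dv v=0$ in $\Omega^f_y$. If $\lambda=\infty$, then $\jump{\log\theta}=0$.

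(ii) \emph{Momentum balance.} We have
\begin{equation}\label{eq:mom}
\Big[\int_\Omega\varrho v\cdot\xi\Big]_0^t-\int_0^t\!\!\int_\Omega\varrho v\cdot\dot\xi+\int_0^t\!\!\int_\Omega\bT:e(\xi)+\int_0^t\langle DE(y),\xi\circ y\rangle=0
\end{equation}
for all $\xi\in L^\infty W^{1,p}_0(\Omega)\cap W^{1,2}L^{3/2}(\Omega)$ with $\dv\xi=0$ in $\Omega^f_y$ and $\xi\circ y\in L^\infty W^{2,p}(Q)\cap W^{1,2}W^{1,3/2}(Q)$. This class contains all smooth fields with compact support in $[0,T]\times\Omega$ that are solenoidal in the fluid.

(iii) \emph{Entropy inequality.} Let $\chi_s,\chi_f\in C^1([0,T]\times\overline\Omega)$ be nonnegative, with $\chi_s=\chi_f$ if $\lambda=\infty$. Put $\chi=\chi_i$ in $\Omega^i_y$. Then
\begin{equation}\label{eq:ent}
\begin{aligned}
&\Big[\int_\Omega\varrho s\chi\Big]_0^t-\int_0^t\!\!\int_\Omega\varrho s\dot\chi+\int_0^t\!\!\int_\Omega\kappa\nabla\log\theta\cdot\nabla\chi\\
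&\quad\ge\int_0^t\!\!\int_\Omega\Big(\frac{\bA e(v):e(v)}\theta+\kappa|\nabla\log\theta|^2\Big)\chi
+\lambda\int_0^t\!\!\int_{\Gamma_y}\Big(\frac{\theta_f}{\theta_s}-1\Big)\chi_s+\Big(\frac{\theta_s}{\theta_f}-1\Big)\chi_f .
\end{aligned}
\end{equation}
The traces of $\theta$ are defined as the exponentials of the traces of $\log\theta$.

(iv) \emph{Conservation of energy.} $\bE(y,v,\theta)(t)=\bE(y_0,v_0,\theta_0)$.
\end{definition}

\begin{remark}[Smooth weak solutions are classical]
Suppose that a weak solution is smooth in each phase, up to the boundary. The difference of the two sides of \eqref{eq:ent} is a nonnegative measure acting on $\chi$. Its value at $\chi=\theta$ is $[\int\varrho c\theta]_0^t-\int_0^t\!\int\bT:e(v)$. This number vanishes, by (iv) and by \eqref{eq:mom} with $\xi=v$. Since $\theta>0$, the measure is zero. Hence \eqref{eq:heat} and the thermal boundary conditions hold. This way of closing the system is that of Feireisl and Novotn\'y \cite{FN}.
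\end{remark}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4) and let $\lambda\in[0,\infty]$. Let $p>3$ if $\lambda<\infty$, and $p>6$ if $\lambda=\infty$. Let $y_0\in\cA$, $v_0\in L^2_{y_0}$ and $\theta_0\in L^1(\Omega)$, with $\theta_0\ge\theta_*$ for a constant $\theta_*>0$.

Then there are $T_*\in(0,\infty]$ and a triple $(y,v,\theta)$ which is a weak solution on $[0,T]$ for every $T<T_*$. It satisfies
\begin{equation}\label{eq:lower}
\theta(t)\ge\underline\theta(t):=(\theta_*^{-1}+\Lambda t)^{-1},
\end{equation}
where $\Lambda$ depends only on the domains, the material and the initial energy.

The time $T_*$ is finite only if a collision occurs. More precisely, if $T_*<\infty$, then $y(t)$ converges in $C^1(\overline Q)$ as $t\uparrow T_*$. The limit has positive Jacobian on $\overline Q$, and it either touches $\partial\Omega$ or is not injective on $\overline Q$.
\end{theorem}

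We make no claim about uniqueness or about the motion after a collision. The case $\lambda=\infty$ with $3<p\le6$ is not covered.

\subsection{Novelty and significance}

To our knowledge, Theorem \ref{thm:main} is the first existence result for a bulk solid at large strains that exchanges heat with a viscous fluid. It extends the existence theorem of \cite{BKS}, for a freely floating body, to a thermodynamically closed system.

The assumptions on the solid also differ from those in the literature on solids alone. At large strains with inertia, Almi, Badal, Friedrich and Schwarzacher \cite{ABFS} obtain weak solutions with a total energy balance. They assume that the thermal stress saturates, $|\partial^2_{F\theta}W^{\rm cpl}|\le C(1+|F|)/\max\{\theta,1\}$. They also need a strain-gradient energy depending only on $\Delta y$, and a body clamped along its whole boundary. The last condition excludes a coupling to a fluid. Our body has a free boundary and the classical thermal stress, linear in $\theta$. On the other hand, \cite{ABFS} obtains a local energy equation, whereas we obtain a local entropy inequality.

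Linear thermal stress together with constant heat capacity is delicate even at small strains. Without a strain gradient, Winkler \cite{Win} recently constructed generalized solutions for this combination. In three dimensions they may carry a defect measure in the thermal stress. In our setting the strain gradient rules out such a measure, also at the interface.

\subsection{Ideas and strategy}

\emph{An exponential of the entropy.} Energy and entropy control $\theta$ in $L^\infty L^1$ and $\nabla\log\theta$ in $L^2$. This does not prevent concentration of $\theta$. The standard remedy \cite{BG,BFM} is to test \eqref{eq:heat} by $\theta^{-\alpha}$ with $0<\alpha<1$. Here that leaves the term $\int\varrho\,\theta^{1-\alpha}\dot\sigma$. By Young's inequality it costs $\int\theta^{2-\alpha}$, while diffusion controls only $\int\theta^{5/3-\alpha}$. We therefore test by
\[
\theta^{-\alpha}\exp\big((1-\alpha)\sigma/c\big),
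\]
which gives the balance of $\exp((1-\alpha)s/c)$. The critical term cancels exactly. The price is a term with $\nabla\sigma$, which is controlled by the second gradient in the stored energy.

\emph{A boundary layer corrector.} The weight just introduced jumps at the interface, so it is not admissible when $\lambda=\infty$. We subtract from $\sigma$ its average in time over a window of length $\operatorname{dist}(\cdot,\partial Q)^\nu$. The corrected weight equals one on the interface. The two resulting errors can be absorbed if $\nu$ is slightly smaller than $3/2$ and $p>6$; see Lemma \ref{lem:layer}.

\emph{An energetically closed approximation.} We use a Galerkin method in which the deformation is finite-dimensional and the fluid velocity is built from it by a Piola transform. No artificial viscosity is added. The power $\bT:e(v)$ leaving the mechanical system is exactly the source of the heat equation. Moreover, the difference between the discrete deformation and an approximation of its limit is an admissible test function. This gives strong convergence of $\nabla^2y$, so that the energy equality survives the limit.

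\subsection{Bibliographical remarks}

For elastic bodies in a viscous fluid, strong solutions for short times go back to Coutand and Shkoller \cite{CS}. Weak solutions at large strains were constructed in \cite{BKS} by a variational scheme with two time scales. Compressible fluids, contact and slip are treated in \cite{BrKS}, \cite{KMT} and \cite{CKS}, respectively. All these works are isothermal.

Thermal effects have been studied for thin structures. Breit and Schwarzacher \cite{BS} consider a heat conducting gas bounded by an insulating shell. M\'acha, Muha, Ne\v casov\'a, Roy and Trifunovi\'c \cite{MMNRT} let such a gas exchange heat with a linear thermoelastic shell. Mitra and Schwarzacher \cite{MS} couple two incompressible fluids through a nonlinear Koiter shell. As in \cite{MS}, we express the transmission law by a quadratic form on the interface, treat $\lambda=\infty$ by restricting the temperature space, and pass all dissipation of the approximation to the heat equation.

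For thermoviscoelastic solids at large strains we refer to \cite{MR,ABFS}. Positive lower bounds for the temperature in that setting were studied in \cite{BFKM}. Galerkin bases transported by a Piola transform are used for shells in \cite{LR}, and Minty's argument for the second gradient appears in \cite{MR,BKS}. Functionals that refine the entropy are also central to \cite{Win}, where the refinement is logarithmic and depends on the temperature alone.

\subsection{The structure of the paper}

Section \ref{sec:geo} contains the geometric tools and the boundary layer corrector. Section \ref{sec:gal} constructs the approximate solutions, and Section \ref{sec:est} derives uniform estimates for them. In Section \ref{sec:lim} we pass to the limit and continue the solution up to a collision.

\section{Stored energy, geometry of the moving domains and key lemmas}\label{sec:geo}

\subsection{Deformations of bounded energy}

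\begin{lemma}\label{lem:HK}
For every $L>0$ there are a constant $C$ and a compact set $K\subset GL^+(3)$ such that each $y\in\cA$ with $E(y)\le L$ satisfies $\|y\|_{W^{2,p}}\le C$ and $\nabla y(\overline Q)\subset K$. If a curve $y(t)\in\cA$ satisfies
\begin{equation}\label{eq:L}
E(y(t))+\tfrac{\varrho_s}2\|\partial_ty(t)\|_{L^2}^2\le L,
\end{equation}
then $\|y(t)-y(t')\|_{C^1}\le C|t-t'|^\beta$ with $\beta=\frac{2p-6}{7p-6}$.
\end{lemma}

\begin{proof}
The bound in $W^{2,p}$ follows from (A2) and $y(Q)\subset\Omega$. The theorem of Healey and Kr\"omer \cite{HK}, in the form \cite[Theorem 3.1]{MR}, states that on a bounded Lipschitz domain, bounds on $\|y\|_{W^{2,p}}$ and $\int(\det\nabla y)^{-q_0}$ with $q_0\ge3p/(p-3)$ imply a uniform positive lower bound for $\det\nabla y$. This gives $K$. The last claim follows from the Gagliardo--Nirenberg inequality $\|w\|_{C^1}\le C\|w\|_{L^2}^\beta\|w\|_{W^{2,p}}^{1-\beta}$.
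\end{proof}

\subsection{A chart near a given configuration}\label{sec:chart}

Fix $y_*\in\cA$, and write $U^s,U^f,\Gamma_*$ for its solid, its fluid and its interface. The map $y_*$ extends to a $C^1$ diffeomorphism of a neighbourhood of $\overline Q$. Hence $U^s$ and $U^f$ are Lipschitz domains \cite{HMT}. The set $U^f$ is connected, because $\Gamma_*$ has a connected outer collar.

For $\varphi$ defined on $Q$, let $\cE\varphi$ be Stein's extension \cite{Stein} of $\varphi\circ y_*^{-1}$, multiplied by a fixed function in $C_c^\infty(\Omega)$ that equals one on $U^s$. The linear operator $\cE$ is bounded on $L^q$ and $W^{1,q}$ for $1\le q\le\infty$, and on $W^{2,p}$. Set
\[
\Phi_y=\mathrm{id}+\cE(y-y_*),\qquad J=\det\nabla\Phi_y,\qquad\cN=\{y\in W^{2,p}(Q;\R^3):\|y-y_*\|_{C^1}\le\delta\}.
\]
Here $\delta=\delta(y_*)>0$ is so small that $|\nabla\Phi_y-I|\le\frac12$ for $y\in\cN$. Then $\Phi_y$ is a $C^1$ diffeomorphism of $\overline\Omega$ with $\Phi_y\circ y_*=y$. In particular $\cN\subset\cA$ and $\Phi_y(U^i)=\Omega^i_y$.

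We write $\hat f=f\circ\Phi_y$. The Lebesgue and first order Sobolev norms of $f$ and $\hat f$ are equivalent, uniformly for $y\in\cN$. Sobolev and trace inequalities on $\Omega^i_y$ therefore hold with uniform constants.

\subsection{Solenoidal extension}

Let $\cB$ be a Bogovski\u\i{} operator on $U^f$. It is bounded from $L^q(U^f)$ to $W^{1,q}_0(U^f;\R^3)$ for all $1<q<\infty$, and $\dv\cB f=f-|U^f|^{-1}\int_{U^f}f$; see \cite[Section III.3]{Galdi}. Let
\[
Z=\{z\in W_0^{1,p}(U^f;\R^3):\dv z=0\}.
\]
Both $\cB f$ and $z$ are extended by zero to $\Omega$. The fluid fixes the volume of the body, so we also need
\[
\ell_y(\varphi)=\int_Q\cof\nabla y:\nabla\varphi,\qquad\Pi_y\varphi=\varphi-\frac{\ell_y(\varphi)}{\ell_y(y)}\,y .
\]
Note that $\ell_y(y)=3|\Omega^s_y|$ and $\ell_y(\Pi_y\varphi)=0$. For $y\in\cN$ and $\Phi=\Phi_y$ define
\begin{equation}\label{eq:U}
\hat\cU_y(\varphi,z)=\cE\Pi_y\varphi+J^{-1}\nabla\Phi\,\Big(z-\cB\big[\cof\nabla\Phi:\nabla\cE\Pi_y\varphi\big]\Big),\qquad\cU_y=\hat\cU_y\circ\Phi^{-1},
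\end{equation}
and
\[
V_y=\{\xi\in W_0^{1,p}(\Omega;\R^3):\ \xi\circ y\in W^{2,p}(Q),\ \dv\xi=0\text{ in }\Omega^f_y\}.
\]
For time dependent pairs $(\varphi,z)$ we use the space
\[
\cT=\big(L^\infty W^{2,p}(Q)\cap W^{1,2}W^{1,3/2}(Q)\big)\times\big(L^\infty Z\cap W^{1,2}L^{3/2}(U^f)\big).
\]

\begin{lemma}\label{lem:U}
Let $y\in\cN$. The constants below depend on a bound for $\|y\|_{W^{2,p}}$.

(a) We have $\cU_y(\varphi,z)\circ y=\Pi_y\varphi$. The map $\cU_y$ is a bijection from $\{\varphi\in W^{2,p}:\ell_y(\varphi)=0\}\times Z$ onto $V_y$, and
\begin{equation}\label{eq:Ubound}
\|\hat\cU_y(\varphi,z)\|_{W^{1,p}}\le C(\|\varphi\|_{W^{1,p}}+\|z\|_{W^{1,p}}).
\end{equation}
The map $(y,\varphi,z)\mapsto\hat\cU_y(\varphi,z)$ is smooth from $W^{2,p}\times W^{1,p}\times Z$ to $W^{1,p}$. It is also continuous from $C^1\times C^1\times C^0$ to $C^0$.

(b) Let $y(t)\in\cN$ with $(y,0)\in\cT$. Then $\hat\cU_y$ is bounded from $\cT$ to $L^\infty W^{1,p}\cap W^{1,2}L^{3/2}$, with a norm controlled by $\|(y,0)\|_{\cT}$. Every test function in Definition \ref{def:weak}(ii) has the form $\cU_y(\xi\circ y,z)$ with $(\xi\circ y,z)\in\cT$.

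(c) $V_y$ is a dense subspace of $L^2_y$.
\end{lemma}

\begin{proof}
(a) Piola's identity gives
\[
J\,(\dv\xi)\circ\Phi=\cof\nabla\Phi:\nabla\hat\xi=\dv\big(J(\nabla\Phi)^{-1}\hat\xi\big).
\]
Hence the function $\cof\nabla\Phi:\nabla\cE\Pi_y\varphi$ has integral zero over $\Omega$, and its integral over $U^s$ is $\ell_y(\Pi_y\varphi)=0$. So it has mean zero on $U^f$. The same identity now shows that $\cU_y(\varphi,z)$ is solenoidal in the fluid. The second summand in \eqref{eq:U} vanishes on $U^s$, which gives the value on the solid.

Conversely, let $\xi\in V_y$ and $\varphi=\xi\circ y$. Then $\ell_y(\varphi)=\int_{\Omega^s_y}\dv\xi=-\int_{\Omega^f_y}\dv\xi=0$. The only possible choice of $z$ is
\begin{equation}\label{eq:z}
z=J(\nabla\Phi)^{-1}\big(\hat\xi-\hat\cU_y(\varphi,0)\big).
\end{equation}
This field belongs to $W^{1,p}_0(\Omega)$, vanishes on $U^s$ and is solenoidal. Thus $z\in Z$. The remaining claims follow from \eqref{eq:U}, because $W^{1,p}$ is a Banach algebra embedded in $C^0$.

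(b) Differentiating \eqref{eq:U} in time gives, for $\hat\xi=\hat\cU_y(\varphi,z)$,
\[
\|\partial_t\hat\xi\|_{L^{3/2}}\le C\Big(\|\partial_t\varphi\|_{W^{1,3/2}}+\|\partial_tz\|_{L^{3/2}}+\|\partial_ty\|_{W^{1,3/2}}\big(\|\varphi\|_{W^{1,\infty}}+\|z\|_{L^\infty}\big)\Big).
\]
With \eqref{eq:Ubound} this proves the first claim. For a test function $\xi$ we have
\[
\partial_t\hat\xi=(\partial_t\xi)\circ\Phi+(\nabla\xi\circ\Phi)\,\partial_t\Phi\in L^2L^{3/2},
\]
since $\partial_t\Phi\in L^2W^{1,3/2}\subset L^2L^3$. Differentiating \eqref{eq:z} then gives $\partial_tz\in L^2L^{3/2}$.

(c) Clearly $V_y\subset L^2_y$. Let $u\in L^2_y$ be orthogonal to $V_y$. Testing by fields supported in the solid gives $u=0$ there. Testing by solenoidal fields supported in the fluid gives $u=\nabla\pi$ there, with $\pi\in H^1(\Omega^f_y)$.

By (a), every smooth $\psi$ on $\overline{\Omega^s_y}$ with $\int_{\Gamma_y}\psi\cdot n=0$ extends to an element of $V_y$. Hence $\int_{\Gamma_y}\pi\,\psi\cdot n=0$ for all such $\psi$. So $\pi$ is constant on $\Gamma_y$, and we may assume that it vanishes there. Then $\pi$ is a limit in $H^1(\Omega^f_y)$ of smooth functions vanishing near $y(\overline Q)$. It follows that $\|u\|_{L^2}^2=\int u\cdot\nabla\pi=0$.
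\end{proof}

\subsection{The boundary layer corrector}

Let $d(X)=\operatorname{dist}(X,\partial Q)$. Integrating along the segments of the Lipschitz charts of $\partial Q$ gives
\begin{equation}\label{eq:strip}
\int_{\{d<h\}}|f|\le Ch\,\|f\|_{W^{1,1}(Q)}\qquad\text{for all }h>0.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $p>6$. Let $y:[0,T]\to\cA$ satisfy \eqref{eq:L}, assume that $\partial_t\nabla y$ is bounded, and put $\fg=g(\nabla y)$. Then there is a function $a$ on $[0,T]\times\overline Q$ with the following properties. We have $a(t)\in H^1(Q)\cap C(\overline Q)$, $a=\fg$ on $\partial Q$ and $|a|\le C$, and $\partial_ta$ is bounded. For all $\eta>0$, all $u\in H^1(Q)$ and all $t$,
\begin{equation}\label{eq:layer}
\int_Qu^2\big(|\partial_ta|+|\nabla a|^2\big)\le\eta\int_Q|\nabla u|^2+C_\eta\int_Qu^2 .
\end{equation}
The constants $C$ and $C_\eta$ depend on $y$ only through $L$.
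\end{lemma}

\begin{proof}
We use only Lemma \ref{lem:HK} and the bound for $\partial_ty$ in $L^2$. We may therefore decrease $p$ and assume $6<p\le10$. Extend $y$ to $t\in\R$ by its values at $0$ and $T$.

\emph{Step 1: time increments near the boundary.} Let $w=y(t')-y(t)$ and $p'=p/(p-1)$. The Gagliardo--Nirenberg inequality gives
\[
\|\nabla w\|_{L^{3p'}}\le C\|w\|_{L^2}^\gamma\|w\|_{W^{2,p}}^{1-\gamma}\le C|t-t'|^\gamma,\qquad\gamma=\frac{4p-8}{7p-6}\in\Big(\frac49,\frac12\Big].
\]
Apply \eqref{eq:strip} to $|\nabla w|^4$, whose norm in $W^{1,1}$ is at most $C\|\nabla w\|_{L^{3p'}}^3\|\nabla w\|_{W^{1,p}}$. Since $g$ is Lipschitz on $K$, we obtain
\begin{equation}\label{eq:incr}
\int_{\{d<h\}}|\fg(t')-\fg(t)|^4\le Ch\,|t-t'|^{3\gamma}.
\end{equation}

\emph{Step 2: definition of $a$.} Because $\gamma>4/9$, we can fix $\nu$ with $\frac2{3\gamma}<\nu<\frac32$. Put $\tau=d^\nu$. With a standard mollifier $\phi\in C_c^\infty(-1,1)$ define
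\begin{gather*}
a(t,X)=\int\phi(h)\,\fg(t+h\tau(X),X)\,dh,\\
\omega(t,X)=\int_{-1}^1|\fg(t+h\tau,X)-\fg(t,X)|\,dh,\qquad k(t,X)=\int_{-1}^1|\nabla\fg|(t+h\tau,X)\,dh.
\end{gather*}
Then $a$ is continuous, $a=\fg$ on $\partial Q$, $|a|\le\max_K|g|$, and $|\partial_ta|\le\|\partial_t\fg\|_{L^\infty}$.

Derivatives in the time argument of $\fg$ can be moved onto $\phi$ or $h\phi$. Both $\phi'$ and $(h\phi)'$ have integral zero, and $|\nabla\tau|\le\nu\tau/d$. Hence $|\partial_ta|\le C\omega d^{-\nu}$ and $|\nabla a|\le C(k+\omega/d)$. By Young's inequality,
\[
|\partial_ta|+|\nabla a|^2\le CP,\qquad P:=\omega^2d^{-2}+d^{2-2\nu}+k^2 .
\]

\emph{Step 3: summation over layers.} On $Q_j=\{2^{-j-1}\le d<2^{-j}\}$ the length $\tau$ is comparable to $2^{-j\nu}$. So $\omega$ and $k$ are bounded there by constant multiples of the corresponding averages over the fixed interval $(t-2^{-j\nu},t+2^{-j\nu})$. Minkowski's inequality, \eqref{eq:incr} and the bound for $\nabla\fg$ in $L^\infty L^p$ give
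\[
\|\omega\|_{L^4(Q_j)}^4\le C2^{-j(1+3\nu\gamma)},\qquad\|k\|_{L^4(Q_j)}\le C.
\]
By \eqref{eq:strip} and $H^1\subset L^6$ we also have $|Q_j|\le C2^{-j}$ and $\|u\|_{L^4(Q_j)}^4\le C2^{-j}\|u\|_{H^1}^4$. Therefore
\[
\int_{Q_j}u^2P\le\|u\|^2_{L^4(Q_j)}\|P\|_{L^2(Q_j)}\le C\Big(2^{-j(\frac32\nu\gamma-1)}+2^{-j(3-2\nu)}+2^{-j/2}\Big)\|u\|_{H^1}^2 .
\]
All three exponents are negative. Thus the layers with $j\ge j_0$ contribute at most $\eta\|u\|_{H^1}^2$ if $j_0$ is large. On the finitely many remaining layers $P$ is bounded in $L^2$. There we use $\|u\|_{L^4}^2\le\eta'\|\nabla u\|_{L^2}^2+C_{\eta'}\|u\|_{L^2}^2$ with small $\eta'$. This proves \eqref{eq:layer}. The choice $u=1$ shows that $a(t)\in H^1(Q)$.
\end{proof}

\section{The Galerkin layer}\label{sec:gal}

Fix $y_*\in\cA$, its chart, and a number $\bE_0>0$. By Lemma \ref{lem:HK} there is $T=T(y_*,\bE_0)\in(0,1]$ with the following property: a curve satisfying \eqref{eq:L} with $L=\bE_0+1$ moves by at most $\delta/4$ in $C^1$ during a time $T$. Until Section \ref{sec:max} we consider data as in Theorem \ref{thm:main} such that
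\begin{equation}\label{eq:data}
\|y_0-y_*\|_{C^1}\le\delta/2,\qquad\bE(y_0,v_0,\theta_0)\le\bE_0,
\end{equation}
and we construct a weak solution on $[0,T]$.

\subsection{Definition of an approximate solution and existence result}

Choose increasing finite-dimensional subspaces $Y_N\subset W^{2,p}(Q;\R^3)$ and $Z_N\subset Z$ with dense unions, such that $y_0\in Y_1$. If $y\in Y_N$, then $\Pi_yY_N\subset Y_N$. We put $V_{y,N}=\cU_y(Y_N\times Z_N)$. By Lemma \ref{lem:U}, the union of these spaces is dense in $L^2_y$.

Let $v_{0,N}$ be the orthogonal projection of $v_0$ onto $V_{y_0,N}$ in $L^2(\varrho\,dx)$, and let $\theta_{0,N}=\min\{\theta_0,\theta_*+N\}$. Then $v_{0,N}\to v_0$ in $L^2$, $\theta_{0,N}\to\theta_0$ in $L^1$, and $\bE(y_0,v_{0,N},\theta_{0,N})\le\bE_0$.

The space of temperatures is $\cH=H^1(U^s)\times H^1(U^f)$ if $\lambda<\infty$, and $\cH=H^1(\Omega)$ if $\lambda=\infty$. We write
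\[
\fa(w,\chi)=\int_\Omega\kappa\nabla w\cdot\nabla\chi+\lambda\int_{\Gamma_y}\jump w\jump\chi .
\]
The coefficients in (A4) are extended evenly to negative temperatures.

Suppose that $y(t)\in Y_N\cap\cN$, $z(t)\in Z_N$, $\ell_y(\partial_ty)=0$ and $v=\cU_y(\partial_ty,z)$. Then $v\circ y=\partial_ty$. In the chart, the material derivative becomes
\begin{equation}\label{eq:b}
\dot f\circ\Phi=\partial_t\hat f+b\cdot\nabla\hat f,\qquad b=(\nabla\Phi)^{-1}(\hat v-\partial_t\Phi).
\end{equation}
By \eqref{eq:U} we have $b=0$ on $U^s$, $b\in W_0^{1,p}(U^f)$, and $\dv(Jb)=-\partial_tJ$ on $U^f$. The function $m=J\hat\varrho$ is independent of time on $U^s$ and equals $\varrho_fJ$ on $U^f$. Hence $\partial_tm+\dv(mb)=0$. In each phase we get the transport formula
\begin{equation}\label{eq:transport}
\frac d{dt}\int_{\Omega^i_y}\varrho f=\int_{\Omega^i_y}\varrho\dot f .
\end{equation}

\begin{definition}\label{def:gal}
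An approximate solution of order $N$ consists of
\[
y\in W^{2,\infty}(0,T;Y_N),\qquad z\in W^{1,\infty}(0,T;Z_N),\qquad\hat\theta\in L^2\cH\cap C([0,T];L^2(\Omega)),
\]
with $y(t)\in\cN$ and $\ell_y(\partial_ty)=0$. With $v=\cU_y(\partial_ty,z)$, it takes the initial values $(y_0,v_{0,N},\theta_{0,N})$ and satisfies
\begin{align}
&\int_\Omega\varrho\dot v\cdot\xi+\int_\Omega\bT:e(\xi)+\langle DE(y),\xi\circ y\rangle=0&&\text{for }\xi\in V_{y(t),N},\label{eq:galmom}\\
&\frac d{dt}\int_\Omega\varrho c\,\theta\chi-\int_\Omega\varrho c\,\theta\dot\chi+\fa(\theta,\chi)=\int_\Omega\bT:e(v)\,\chi&&\text{for }\hat\chi\in\cH.\label{eq:galheat}
\end{align}
In \eqref{eq:galheat} the function $\hat\chi$ is independent of time.
\end{definition}

\begin{theorem}\label{thm:gal}
For every $N$ there is an approximate solution of order $N$. It conserves $\bE$, and it satisfies \eqref{eq:lower} with $\Lambda$ depending only on $\bE_0$, the domains and the material.
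\end{theorem}

\subsection{Renormalization of the heat equation}

\begin{lemma}\label{lem:chain}
Let $y,z$ be as in Definition \ref{def:gal}. Let $w$, with $\hat w\in L^2\cH\cap L^\infty L^2$, solve \eqref{eq:galheat} in place of $\theta$, with a source $f\in L^2L^{6/5}$ in place of $\bT:e(v)$ and with the coefficient $\kappa$ regarded as given. Let $B\in C^1(\R)$ have a Lipschitz and piecewise $C^1$ derivative. Assume that $\hat\chi$ and $\partial_t\hat\chi$ are bounded, and that multiplication by $\hat\chi(t)$ is bounded on $\cH$, uniformly in $t$. Then $\hat w\in C([0,T];L^2)$, and
\begin{equation}\label{eq:chain}
\Big[\int_\Omega\varrho cB(w)\chi\Big]_0^t-\int_0^t\!\!\int_\Omega\varrho cB(w)\dot\chi+\int_0^t\fa\big(w,B'(w)\chi\big)=\int_0^t\!\!\int_\Omega fB'(w)\chi .
\end{equation}
\end{lemma}

\begin{proof}
The functions $b$ and $\partial_tm$ are bounded, and $m$ is bounded away from zero. The equation says that
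\[
mc\,\partial_t\hat w:=\partial_t(mc\hat w)-c\hat w\,\partial_tm
\]
belongs to $L^2\cH^*$, and that
\[
\langle mc\,\partial_t\hat w,\hat\psi\rangle+\int_\Omega mc\,(b\cdot\nabla\hat w)\hat\psi+\fa(w,\psi)=\int_\Omega f\psi\qquad\text{for all }\hat\psi\in\cH.
\]
Reflect $\hat w$ and $m$ at the ends of the time interval, and let $\hat w_h$ be a mollification of $\hat w$ in time. Then $\hat w_h\to\hat w$ in $L^2\cH$. Since $m$ is Lipschitz in time, Friedrichs' commutator lemma gives $mc\,\partial_t\hat w_h\to mc\,\partial_t\hat w$ in $L^2\cH^*$.

The energy identity for differences of mollifications shows that $\hat w_h$ converges in $C([0,T];L^2)$. Also $\hat\chi B'(\hat w_h)\to\hat\chi B'(\hat w)$ in $L^2\cH$. We pair these functions with $mc\,\partial_t\hat w_h$, use the classical chain rule, and let $h\to0$. Together with $\partial_tm+\dv(mb)=0$, this yields \eqref{eq:chain}.
\end{proof}

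\subsection{Proof of Theorem \ref{thm:gal}}

\emph{Step 1: a system of ordinary differential equations.} Let $\cH_M\subset\cH$ be increasing finite-dimensional spaces with dense union. We first look for $\hat\theta(t)\in\cH_M$ and impose \eqref{eq:galheat} only for $\hat\chi\in\cH_M$. The initial value is the $L^2$ projection of $\hat\theta_{0,N}$.

By Lemma \ref{lem:U}(a), $\partial_t\hat v$ equals $\hat\cU_y(\partial_t^2y,\partial_tz)$ plus a continuous function of $(y,\partial_ty,z)$. The form $\int\varrho\,\cU_y\cdot\cU_y$ is positive definite on $\Pi_yY_N\times Z_N$. So \eqref{eq:galmom} determines $\Pi_y\partial_t^2y$ and $\partial_tz$ as continuous functions of the state. The remaining scalar $\ell_y(\partial_t^2y)$ is prescribed by $\frac d{dt}\ell_y(\partial_ty)=0$, which propagates the constraint. Likewise, \eqref{eq:galheat} determines $\partial_t\hat\theta$. Peano's theorem gives a local solution.

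Let $\cM=\frac12\int\varrho|v|^2+E(y)$. Taking $\xi=v$ and using \eqref{eq:transport}, we find
\begin{equation}\label{eq:mech}
\frac d{dt}\cM=-\int_\Omega\bT:e(v).
\end{equation}
As long as $t\le T$ and $\cM\le\bE_0+1$, the deformation stays in the interior of $\cN$, by the choice of $T$. Moreover $(y,\partial_ty,z)$ stays in a bounded subset of a finite-dimensional space. Hence
\[
\|v\|_{W^{1,p}(\Omega)}+\|e(v)\|_{L^\infty(\Omega^s_y)}\le C_N .
\]
In particular $|e(v)|^2$ is bounded in $L^{3/2}$. Testing the heat equation by $\theta$ gives
\[
\frac12\frac d{dt}\int_\Omega\varrho c\,\theta^2+\fa(\theta,\theta)\le C_N\big(\|\theta\|_{L^3}+\|\theta\|_{L^2}^2\big).
\]
Thus $\hat\theta$ is bounded in $L^\infty L^2\cap L^2\cH$, independently of $M$. It follows that $\partial_t^2y$, $\partial_tz$ and $\frac d{dt}\cM$ are bounded independently of $M$.

The solution therefore exists up to the first time $T_M$ at which $\cM=\bE_0+1$, or up to $T_M=T$ if there is no such time. Since $\cM(0)\le\bE_0$, the times $T_M$ are bounded away from zero.

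\emph{Step 2: the limit $M\to\infty$.} Along a subsequence, $T_M\to T'\in(0,T]$. Consider any compact interval $[0,T'']\subset[0,T')$. There we may assume that $(y,\partial_ty,z)$ converges uniformly, and that $\hat\theta$ converges weakly in $L^2\cH$.

For fixed $\hat\chi\in\bigcup_M\cH_M$, the functions $\int mc\,\hat\theta\hat\chi$ are bounded in $W^{1,2}(0,T'')$. So $\hat\theta(t)$ converges weakly in $L^2$ for every $t$. By Ehrling's inequality for $\cH\Subset L^2\Subset\cH^*$, the temperatures converge strongly in $L^2L^2$. The velocities converge strongly in $W^{1,p}$, and the coefficients converge boundedly almost everywhere. The limit thus satisfies \eqref{eq:galmom}, \eqref{eq:galheat} and \eqref{eq:mech} on $[0,T')$, with the correct initial values.

\emph{Step 3: positivity.} By Lemma \ref{lem:HK}, (A4) and Young's inequality, there is $\Lambda$ such that
\[
\bA D:D-\varrho\,\vartheta\,\bG:D\ge-\Lambda\varrho c\,\vartheta^2\qquad\text{for all symmetric }D\text{ and all }\vartheta\in\R.
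\]
The function $\underline\theta$ in \eqref{eq:lower} solves $\underline\theta'=-\Lambda\underline\theta^2$. Hence $w=\theta-\underline\theta$ solves the heat equation with the source
\[
f=\bT:e(v)+\Lambda\varrho c\,\underline\theta^2\ge-\varrho\,w\,\bG:e(v)\ge-C_N|w|.
\]
Apply Lemma \ref{lem:chain} with $\chi=1$ and $B(w)=\frac12\min\{w,0\}^2$. Since $B'$ is nondecreasing, $\fa(w,B'(w))\ge0$. As $w(0)\ge0$, Gronwall's lemma gives $w\ge0$.

\emph{Step 4: energy.} Adding \eqref{eq:mech} and \eqref{eq:galheat} with $\chi=1$ shows that $\bE$ is constant. Since $\theta>0$, we get $\cM\le\bE_0$ on $[0,T')$. If $T'<T$, then for large $M$ the mechanical energies of Step 1 reach $\bE_0+1$ at time $T_M$. This contradicts their uniform Lipschitz continuity. Hence $T'=T$. The bounds of Step 1 hold up to $T$, so the solution extends to $[0,T]$. \qed

\section{Estimates independent of the Galerkin parameter}\label{sec:est}

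In this section $(y,v,\theta)$ is the approximate solution of order $N$, and all constants are independent of $N$. Conservation of energy and Lemma \ref{lem:HK} give
\begin{equation}\label{eq:en}
\|v\|_{L^\infty L^2}+\|\partial_ty\|_{L^\infty L^2}+\|y\|_{L^\infty W^{2,p}}+\|\theta\|_{L^\infty L^1}\le C,\qquad\nabla y\in K.
\end{equation}
Since $\theta\ge\underline\theta(T)>0$, we may use $B(\theta)=\log\theta$ and $B(\theta)=\theta^{1-\alpha}/(1-\alpha)$ in Lemma \ref{lem:chain}.

First take $B=\log$. By $\bG:e(v)=\dot\sigma$ and \eqref{eq:transport}, the thermal stress contributes the part $\sigma$ of the entropy. We conclude that
\begin{equation}\label{eq:entN}
\text{the approximate solution satisfies \eqref{eq:ent} with equality.}
\end{equation}
This holds for every $\chi$, of either sign, such that $\hat\chi$ is Lipschitz in each phase and, if $\lambda=\infty$, continuous across $\Gamma_*$.

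\begin{proposition}\label{prop:key}
For every $\alpha\in(0,1)$,
\begin{equation}\label{eq:key}
\int_0^T\!\!\int_\Omega\theta^{-\alpha}|e(v)|^2+\big|\nabla\theta^{(1-\alpha)/2}\big|^2\le C_\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Let $\fg=g(\nabla y)$. If $\lambda=\infty$, let $a$ be the function from Lemma \ref{lem:layer}. If $\lambda<\infty$, let $a=0$. Define
\[
\chi\circ y=\exp\Big(\frac{1-\alpha}{c_s}(\fg-a)\Big)\ \text{ in }Q,\qquad\chi=1\ \text{ in }\Omega^f_y .
\]
Then $C^{-1}\le\chi\le C$, and $\partial_t\hat\chi$ is bounded for fixed $N$.

The gradient $\nabla\fg$ is bounded in $L^\infty L^p$, and $H^1$ embeds compactly in $L^{2p/(p-2)}$ because $p>3$. Hence \eqref{eq:layer} also holds with $|\nabla\fg|^2$ on the left-hand side. Write $\dot a=(\partial_ta)\circ y^{-1}$ in the solid and $\dot a=0$ in the fluid. For all $\eta>0$ and all $u$ with $\hat u\in\cH$, we obtain
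\begin{equation}\label{eq:mult}
\int_\Omega u^2\big(|\dot a|+|\nabla\chi|^2\big)\le\eta\int_\Omega|\nabla u|^2+C_\eta\int_\Omega u^2 .
\end{equation}
If $\lambda=\infty$, then $\chi$ is continuous across the interface. In both cases, therefore, $\hat\chi$ is a multiplier on $\cH$.

Apply Lemma \ref{lem:chain} with this $\chi$ and $B(\theta)=\theta^{1-\alpha}/(1-\alpha)$. We have
\[
\varrho cB(\theta)\dot\chi=\varrho\,\theta^{1-\alpha}\chi\,\big(\bG:e(v)-\dot a\big).
\]
The term $-\int\!\!\int\varrho\,\theta^{1-\alpha}\chi\,\bG:e(v)$ thus appears on both sides of \eqref{eq:chain} and cancels. What remains is
\begin{equation}\label{eq:cancel}
\begin{aligned}
&\int_0^T\!\!\int_\Omega\chi\Big(\theta^{-\alpha}\bA e(v):e(v)+\alpha\kappa\,\theta^{-1-\alpha}|\nabla\theta|^2\Big)=\Big[\int_\Omega\varrho cB(\theta)\chi\Big]_0^T\\
&\qquad+\int_0^T\!\!\int_\Omega\Big(\varrho\,\theta^{1-\alpha}\chi\,\dot a+\kappa\,\theta^{-\alpha}\nabla\theta\cdot\nabla\chi\Big)+\lambda\int_0^T\!\!\int_{\Gamma_y}\jump\theta\,\jump{\theta^{-\alpha}\chi}.
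\end{aligned}
\end{equation}

Put $u=\theta^{(1-\alpha)/2}$. By \eqref{eq:en}, $u$ is bounded in $L^\infty L^2$, so the first term on the right is bounded. The left-hand side dominates a positive multiple of the integral in \eqref{eq:key}. For every $\eta>0$, the volume integrand on the right is at most
\[
Cu^2|\dot a|+C|u|\,|\nabla u|\,|\nabla\chi|\le\eta|\nabla u|^2+C_\eta u^2\big(|\dot a|+|\nabla\chi|^2\big).
\]
Its integral is absorbed by \eqref{eq:mult}, applied with a sufficiently small parameter.

The interface term is present only if $\lambda<\infty$. Dropping the two negative cross products gives
\[
\jump\theta\jump{\theta^{-\alpha}\chi}\le C(u_s^2+u_f^2).
\]
This is absorbed by the trace inequality $\int_{\Gamma_y}u_i^2\le\eta\int|\nabla u|^2+C_\eta\int u^2$.
\end{proof}

By H\"older's inequality,
\[
\int_\Omega\theta^{\frac53-\alpha}\le\big\|\theta^{(1-\alpha)/2}\big\|_{L^6}^2\,\|\theta\|_{L^1}^{2/3},\qquad
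\|e(v)\|_{L^{2/(1+\alpha)}}^2\le\|\theta\|_{L^1}^\alpha\int_\Omega\theta^{-\alpha}|e(v)|^2 .
\]
We combine this with Sobolev's inequality in each phase, Korn's inequality in $W^{1,r}_0(\Omega)$, and $\theta\ge\underline\theta(T)$. For all $q<5/3$ and $1<r<2$ we obtain
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\theta\|_{L^qL^q}+\|v\|_{L^2W^{1,r}}+\|\partial_ty\|_{L^2W^{1,r}}+\|\bT\|_{L^{3/2}L^{3/2}}\le C,\\
\|\nabla\log\theta\|_{L^2L^2}+\|\theta^{-1/2}e(v)\|_{L^2L^2}\le C.
\end{gathered}
\end{equation}
In particular, $(y,0)$ is bounded in $\cT$, and $\hat v$ and $b$ are bounded in $L^2L^3$.

\section{Removal of the Galerkin parameter and proof of Theorem \ref{thm:main}}\label{sec:lim}

We now write $(y_N,v_N,\theta_N)$ for the approximate solutions, and we pass to subsequences without notice. By \eqref{eq:en} and Lemma \ref{lem:HK},
\[
y_N\to y\ \text{ in }C([0,T];C^1(\overline Q))\ \text{ and weakly}^*\text{ in }L^\infty W^{2,p}.
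\]
Moreover $y(t)\in\cN$ and $(y,0)\in\cT$. It follows that $\Phi_N\to\Phi$ in $C([0,T];C^1)$, and that $m_N$, $\hat\sigma_N$ and $\hat\bG_N$ converge uniformly.

Let $(\varphi,z)\in C^1([0,T];Y_N\times Z_N)$ and $\xi_N=\cU_{y_N}(\varphi,z)$. By \eqref{eq:b} and \eqref{eq:transport}, equation \eqref{eq:galmom} becomes
\begin{equation}\label{eq:momN}
\begin{aligned}
&\Big[\int_\Omega m_N\hat v_N\cdot\hat\xi_N\Big]_0^t-\int_0^t\!\!\int_\Omega m_N\hat v_N\cdot\big(\partial_t\hat\xi_N+\nabla\hat\xi_N\,b_N\big)\\
&\qquad+\int_0^t\!\!\int_\Omega\bT_N:e(\xi_N)+\int_0^t\langle DE(y_N),\Pi_{y_N}\varphi\rangle=0 .
\end{aligned}
\end{equation}

We will use the following approximation. For every $(\varphi,z)\in\cT$ there is a sequence $(\varphi_N,z_N)\in C^1([0,T];Y_N\times Z_N)$ which is bounded in $\cT$ and satisfies
\begin{equation}\label{eq:approx}
(\varphi_N,z_N)\to(\varphi,z)\quad\text{in }L^p(W^{2,p}\times W^{1,p})\ \text{ and in }C([0,T];C^1\times C^0).
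\end{equation}
To see this, reflect and mollify in time. The mollifications are bounded in $\cT$. They converge in the first sense, and also in $C([0,T];W^{1,3/2}\times L^{3/2})$. The second convergence then follows by interpolation. Each mollification lies in $C^1([0,T];W^{2,p}\times Z)$, where the functions with values in some $Y_N\times Z_N$ are dense. A diagonal argument gives \eqref{eq:approx}.

\subsection{Compactness of the velocity}

\begin{lemma}\label{lem:v}
We have $v_N\to v$ in $L^2L^3$, and weakly in $L^2W^{1,r}_0$ for $1<r<2$. The limit satisfies $v(t)\in L^2_{y(t)}$ and $\partial_ty=v\circ y$. Moreover $\hat v_N\to\hat v$ and $b_N\to b$ in $L^2L^3$.
\end{lemma}

\begin{proof}
Fix $(\varphi,z)\in\bigcup_kY_k\times Z_k$, independent of time, and let $\xi_N=\cU_{y_N}(\varphi,z)$. By \eqref{eq:momN}, \eqref{eq:bounds} and Lemma \ref{lem:U}(b), the functions
\[
t\mapsto\int_\Omega\varrho_Nv_N\cdot\xi_N
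\]
are bounded in $W^{1,1}(0,T)$ for large $N$. Apply Helly's theorem to a countable spanning set of such pairs. Along one subsequence, these functions then converge for every $t$ and every pair.

Fix $t$, and let $\bar v$ be a weak limit point of $v_N(t)$ in $L^2$. A function vanishing near $y(t,\overline Q)$ also vanishes near $y_N(t,\overline Q)$ for large $N$. Hence $\bar v\in L^2_{y(t)}$. Moreover $\xi_N(t)\to\cU_{y(t)}(\varphi,z)$ uniformly, and $\varrho_N(t)\to\varrho(t)$ boundedly almost everywhere. So the numbers
\[
\int_\Omega\varrho(t)\,\bar v\cdot\cU_{y(t)}(\varphi,z)
\]
do not depend on the limit point. The fields $\cU_{y(t)}(\varphi,z)$ are dense in $L^2_{y(t)}$, so $\bar v=:v(t)$ is unique.

Thus $v_N(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. By dominated convergence, $v_N\to v$ in $L^2H^{-1}$. Ehrling's inequality for $W_0^{1,3/2}\Subset L^2\subset H^{-1}$ upgrades this to $L^2L^2$. Interpolation with the bound in $L^2W^{1,r}$ for some $r>3/2$ gives convergence in $L^2L^3$. The other claims follow from the convergence of $\Phi_N$ and $y_N$ in $C^1$, and from $\partial_t\Phi_N=\cE(v_N\circ y_N)$.
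\end{proof}

\subsection{Compactness of the stored energy}

\begin{lemma}\label{lem:y}
We have $y_N\to y$ in $L^pW^{2,p}$.
\end{lemma}

\begin{proof}
Let $(\varphi_N,0)$ approximate $(y,0)$ as in \eqref{eq:approx}. Use the pair $(y_N-\varphi_N,0)$ in \eqref{eq:momN} with $t=T$. This pair is bounded in $\cT$, and $y_N-\varphi_N\to0$ in $C([0,T];C^1)$. By Lemma \ref{lem:U},
\[
\hat\xi_N\to0\ \text{ in }C([0,T];W^{1,p}),\qquad\partial_t\hat\xi_N\rightharpoonup0\ \text{ in }L^2L^{3/2}.
\]
Since $m_N\hat v_N$ converges strongly in $L^2L^3$, the term containing $\partial_t\hat\xi_N$ tends to zero. By \eqref{eq:en} and \eqref{eq:bounds}, so do all the other terms, except possibly the one containing $DH$.

Next, $\ell_{y_N}(y_N-\varphi_N)\to0$ uniformly in time. Hence $\Pi_{y_N}(y_N-\varphi_N)-(y_N-y)\to0$ in $L^pW^{2,p}$. We conclude that
\[
\int_0^T\!\!\int_QDH(\nabla^2y_N):\nabla^2(y_N-y)\to0 .
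\]
The same holds with $DH(\nabla^2y)$ in place of $DH(\nabla^2y_N)$, by weak convergence. Subtracting and using (A2) proves the claim.
\end{proof}

\subsection{Compactness of the temperature}

The functions $m_N$ and $\hat\sigma_N$ are bounded in $L^\infty W^{1,p}(U^i)$ for $i\in\{s,f\}$. By \eqref{eq:en}, \eqref{eq:bounds} and the lower bound on the temperature, $m_N\hat s_N$ is therefore bounded in $L^2H^1(U^i)\cap L^\infty L^2(U^i)$.

Use \eqref{eq:entN} with $\hat\chi\in C_c^\infty(U^i)$. The convective and conductive fluxes are bounded in $L^2L^{6/5}$, and the entropy production is bounded in $L^1L^1$. So $\partial_t(m_N\hat s_N)$ is bounded in $L^1\big((W^{1,6}_0(U^i))^*\big)$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} shows that $m_N\hat s_N$ is relatively compact in $L^2L^2$. Hence there is $\theta\ge\underline\theta$ such that
\begin{equation}\label{eq:convtheta}
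\log\hat\theta_N\to\log\hat\theta\ \text{ in }L^2L^2,\text{ almost everywhere, and weakly in }L^2\cH .
\end{equation}
By \eqref{eq:bounds} and Vitali's theorem, $\hat\theta_N\to\hat\theta$ in $L^qL^q$ for $q<5/3$. By the trace inequality, both traces of $\log\hat\theta_N$ converge in $L^2L^2(\Gamma_*)$, and we may assume that they converge almost everywhere.

The coefficients $\hat\kappa_N$ and $\hat\bA_N$ now converge boundedly almost everywhere. Therefore $\hat\bT_N\rightharpoonup\hat\bT$ in $L^{3/2}L^{3/2}$. The limit $(y,v,\theta)$ satisfies Definition \ref{def:weak}(i) and \eqref{eq:lower}.

\subsection{Passage to the limit}

There is a set $I\subset(0,T)$ of full measure such that for $t\in I$,
\[
v_N(t)\to v(t)\text{ in }L^2,\qquad y_N(t)\to y(t)\text{ in }W^{2,p},\qquad\hat\theta_N(t)\to\hat\theta(t)\text{ in }L^1 .
\]
The lower bound implies that $\log\hat\theta_N(t)$ converges in $L^1$ as well. The initial data converge in the same sense. Let $t\in I$.

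\emph{Energy.} Each part of $\bE(y_N,v_N,\theta_N)$ converges at the times $0$ and $t$. Theorem \ref{thm:gal} gives Definition \ref{def:weak}(iv).

\emph{Momentum.} Let $\xi$ be a test function. By Lemma \ref{lem:U}(b), we have $\xi=\cU_y(\varphi,z)$ with $\varphi=\xi\circ y$ and $(\varphi,z)\in\cT$. Choose $(\varphi_N,z_N)$ as in \eqref{eq:approx} and put $\xi_N=\cU_{y_N}(\varphi_N,z_N)$. Lemmas \ref{lem:U} and \ref{lem:y}, with dominated convergence in time, give
\begin{gather*}
\hat\xi_N\to\hat\xi\ \text{ uniformly, in }L^pW^{1,p},\text{ and weakly}^*\text{ in }L^\infty W^{1,p},\\
\partial_t\hat\xi_N\rightharpoonup\partial_t\hat\xi\ \text{ in }L^2L^{3/2},\qquad\Pi_{y_N}\varphi_N\to\varphi\ \text{ in }L^pW^{2,p}.
\end{gather*}
We also know that $\hat v_N\to\hat v$ in $L^2L^3$ and $\hat v_N\otimes b_N\to\hat v\otimes b$ in $L^1L^{3/2}$. Moreover $\hat\bT_N\rightharpoonup\hat\bT$ in $L^{3/2}L^{3/2}$, $DW(\nabla y_N)\to DW(\nabla y)$ uniformly, and $DH(\nabla^2y_N)\to DH(\nabla^2y)$ in $L^{p'}L^{p'}$. Thus every term of \eqref{eq:momN} converges. Undoing the change of variables gives \eqref{eq:mom}.

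\emph{Entropy.} Given $\chi_s$ and $\chi_f$, use \eqref{eq:entN} with $\hat\chi=\chi_i\circ\Phi_N$ on $U^i$, and write all integrals in the chart. The left-hand side converges, by \eqref{eq:convtheta} and Lemma \ref{lem:v}.

The volume integral on the right is the sum of two squared norms in $L^2L^2$. The functions inside these norms are $e(v_N)\circ\Phi_N$ and $(\nabla\log\theta_N)\circ\Phi_N$, multiplied by factors that converge boundedly almost everywhere. They are bounded in $L^2L^2$ by \eqref{eq:bounds}, and hence converge weakly to the corresponding expressions for the limit. So the volume integral is lower semicontinuous.

The integrand on the interface is bounded from below and converges almost everywhere, and the surface Jacobians converge uniformly. Fatou's lemma applies, and we obtain \eqref{eq:ent}.

We have thus constructed a weak solution on $[0,T(y_*,\bE_0)]$ for all data satisfying \eqref{eq:data}.

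\subsection{Maximal interval of existence}\label{sec:max}

Let $\bE_0=\bE(y_0,v_0,\theta_0)$. For $y\in\cA$ put
\[
\mathsf T(y)=\sup\big\{T(y_*,\bE_0):\ y_*\in\cA,\ \|y-y_*\|_{C^1}\le\delta(y_*)/2\big\}\in(0,1].
\]
Set $t_0=0$. Suppose that the solution has been constructed up to a time $t_k$, at which it has energy $\bE_0$ and satisfies $v(t_k)\in L^2_{y(t_k)}$ and $\theta(t_k)\ge\underline\theta(t_k)$. Starting from these values, we solve the problem on an interval of length greater than $\mathsf T(y(t_k))/2$. In that interval we choose $t_{k+1}>t_k+\mathsf T(y(t_k))/2$ from the corresponding set $I$. The values at $t_{k+1}$ have the same properties. Indeed, the energy is conserved, so $\Lambda$ does not change, and $\underline\theta$ solves an autonomous differential equation.

The relations \eqref{eq:mom} and \eqref{eq:ent} add up over consecutive intervals. We obtain a weak solution on $[0,T]$ for every $T<T_*:=\lim_kt_k$, and it satisfies \eqref{eq:lower}.

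Assume that $T_*<\infty$. By Lemma \ref{lem:HK}, $y(t)$ converges in $C^1(\overline Q)$ to some $y_*\in W^{2,p}$ with $\nabla y_*(\overline Q)\subset K$ and $y_*(\overline Q)\subset\overline\Omega$. If $y_*$ belonged to $\cA$, then for large $k$ we would have
\[
t_{k+1}-t_k>\tfrac12\mathsf T(y(t_k))\ge\tfrac12T(y_*,\bE_0)>0,
\]
which contradicts $T_*<\infty$. Hence $y_*\notin\cA$. Since its Jacobian is positive, $y_*$ either touches $\partial\Omega$ or is not injective on $\overline Q$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
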